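\documentclass[a4paper,11pt]{article}
\title{Infinite Equilateral Sets in Stable Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\NN}{\mathcal N}

\begin{document}
\maketitle

\begin{abstract}
A separable Banach space has an equivalent stable norm without infinite equilateral sets if and only if it has an equivalent norm satisfying
$\lim_n\lim_m\|x+y_n-y_m\|=\|x\|+\lim_n\lim_m\|y_n-y_m\|$
for all vectors $x$ and bounded sequences $(y_n)$. One consequence is a Banach space which has no infinite equilateral set and fails the Radon--Nikod\'ym property.
\end{abstract}

\section*{Introduction}

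A subset of a normed space is \emph{$\lambda$-equilateral} if any two of its points are at distance $\lambda>0$. Every infinite dimensional Banach space has equilateral sets of all finite sizes, by Dvoretzky's theorem and results of Brass \cite{Br} and Dekster \cite{De}. Terenzi \cite{Te} found that it need not have an infinite one. His space and the later examples of Glakousakis and Mercourakis \cite{GM} are renormings of $\ell_1$, and Koszmider and Wark \cite{KW} gave such a renorming of $\ell_1([0,1])$. On the other hand, infinite equilateral sets exist in spaces containing $c_0$ (Mercourakis and Vassiliadis \cite{MV1}) and in infinite dimensional uniformly smooth spaces (Freeman, Odell, Sari and Schlumprecht \cite{FOSS}).

For the unit ball of $C(K)$, Mercourakis and Vassiliadis \cite{MV2} found an exact criterion for the existence of a $2$-equilateral set of a given size; see also \cite{Ko}. Here we give an exact criterion for infinite equilateral sets, up to isomorphism, among the \emph{stable} norms of Krivine and Maurey \cite{KM}. These are the norms for which
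\[\lim_{n,\U}\lim_{m,\V}\|x_n+y_m\|=\lim_{m,\V}\lim_{n,\U}\|x_n+y_m\|\]
for all bounded sequences and free ultrafilters $\U,\V$ on $\mathbb N$. They include the norms of $L_p$, $1\le p<\infty$, and stability passes to subspaces and $\ell_p$-sums.

Our main result (Theorem 2) says that a separable space has an equivalent stable norm without infinite equilateral sets exactly when it has an equivalent \emph{additive} norm (Definition 1). There are two sections. The first shows that additive norms are stable and that an arbitrarily small perturbation removes their infinite equilateral sets (Theorem 1). The second contains the converse, which is the harder part. There we build an equilateral set point by point and show that, if the construction stops, the obstruction produces an additive seminorm. We have not been able to remove the hypothesis of stability from this direction.

Three ideas are taken from earlier work. Perturbing the norm by an injective operator is the device of \cite{KW}. Correcting almost equal distances by a fixed point theorem goes back to \cite{Br,De}. Adding one point at a time while controlling its distance to the tail of a sequence is the scheme of \cite{FOSS}.

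All Banach spaces are real.

\section*{Additive norms and spaces without infinite equilateral sets}

\begin{defn}
A continuous seminorm $N$ on a Banach space $X$ is \underline{additive} if
\[\lim_{n,\U}\lim_{m,\U}N(x+y_n-y_m)=N(x)+\lim_{n,\U}\lim_{m,\U}N(y_n-y_m)\]
for every $x\in X$, bounded sequence $(y_n)$ and free ultrafilter $\U$.
\end{defn}

\noindent\textbf{Examples 1}
\begin{enumerate}
\item Sums of additive seminorms are additive. So is $x\mapsto\|Tx\|$ for a compact operator $T$.
\item The norm of an $\ell_1$-sum of finite dimensional spaces is additive.
\item Let $X\subseteq L_1[0,1]$ be a subspace whose unit ball is relatively compact in measure. A bounded sequence $(y_n)$ in $X$ converges in measure along $\U$ to some $f\in L_1$. Put $r=\lim_\U\|y_n-f\|_1$. Dominated convergence gives $\lim_\U\|g\pm y_n\|_1=\|g\pm f\|_1+r$ for $g\in L_1$ (the Brezis--Lieb identity). Applying this twice shows that the norm of $X$ is additive.
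\end{enumerate}

\begin{lemm}
Every additive norm is stable.
\end{lemm}

\begin{proof}
Put $d=\lim_{n,\U}\lim_{m,\V}N(x_n+y_m)$, and let $d'$ be the limit in the other order. Put $a=\lim_{n,\U}\lim_{m,\U}N(x_n-x_m)$, and define $b$ likewise from $(y_n)$ and $\V$. Consider the vector
\begin{multline*}
(x_{n_1}+y_{n_2})+(y_{n_3}-y_{n_4})+(x_{n_5}-x_{n_6})\\
=(y_{n_3}+x_{n_5})+(y_{n_2}-y_{n_4})+(x_{n_1}-x_{n_6}).
\end{multline*}
Take the iterated limit of its norm, with $n_1$ outermost and $n_6$ innermost, using $\U$ for the indices of $x$ and $\V$ for those of $y$. By additivity the left side gives $d+b+a$. By the triangle inequality the right side gives at most $d'+b+a$. So $d\le d'$, and $d'\le d$ by symmetry.
\end{proof}

\begin{theo}
Let $N$ be an equivalent additive norm on $X$ and let $T:X\to\ell_2$ be compact and injective. Then $\|x\|=N(x)+\|Tx\|_2$ is an equivalent stable norm with no infinite equilateral set.
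\end{theo}

\begin{proof}
The new norm is additive, hence stable. Suppose that $(y_n)$ is $1$-equilateral and let $w=\lim_\U Ty_n$. For $i\ne j$, additivity gives
\[\lim_{n,\U}\lim_{m,\U}\|(y_i-y_m)+(y_n-y_j)\|=2 .\]
Both brackets are unit vectors. So in the limit the triangle inequality is an equality for each of the two summands of the norm, and in particular
\[\|Ty_i-Ty_j\|_2=\|Ty_i-w\|_2+\|w-Ty_j\|_2 .\]
Thus $w$ lies on the segment joining any two of the distinct points $Ty_i$. This is impossible for three points different from $w$.
\end{proof}

Such operators $T$, of arbitrarily small norm, exist whenever $X^*$ is weak$^*$ separable.

\begin{cor}
There is a Banach space which fails the Radon--Nikod\'ym property and has no infinite equilateral set. In particular it does not embed in any $\ell_1$-sum of finite dimensional spaces.
\end{cor}

\begin{proof}
Bourgain and Rosenthal \cite{BR} constructed a closed subspace of $L_1[0,1]$ which fails the Radon--Nikod\'ym property and whose unit ball is relatively compact in measure. Apply Example 1(3) and Theorem 1.
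\end{proof}

\section*{Types and equilateral sets in stable spaces}

Until Theorem 2, $X$ is a separable infinite dimensional stable space. We recall the following from \cite{KM}.

A \emph{type} is a function $\sigma(x)=\lim_n\|x+u_n\|$ on $X$, and we say that $(u_n)$ \emph{generates} $\sigma$. The type, and also the sequence, is called \emph{symmetric} if $\sigma(-x)=\sigma(x)$ for all $x$. The type is \emph{nonzero} if $\sigma(0)>0$. Under pointwise convergence the types form a closed metrizable set of functions, and those with $\sigma(0)=1$ form a compact set.

The dilation $a\sigma$ is generated by $(au_n)$. If $(v_m)$ generates $\tau$, the convolution is $\sigma*\tau(x)=\lim_n\lim_m\|x+u_n+v_m\|$. It is well defined, commutative, associative and separately continuous. A symmetric type is an \emph{$\ell_p$-type} if $a\sigma*b\sigma=(|a|^p+|b|^p)^{1/p}\sigma$ for all scalars $a,b$.

\medskip
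\noindent\textbf{Fact} (Krivine and Maurey \cite{KM}). \emph{Let $\mathcal B$ be a closed set of symmetric types which contains a nonzero type and is closed under dilations and convolution. Then $\mathcal B$ contains a nonzero $\ell_p$-type for some $1\le p<\infty$.}
\medskip

Let $\NN$ be the set of continuous seminorms $N$ on $X$ such that
\[N(x+u_n)-N(u_n)\to N(x)\]
for every $x\in X$ and every symmetric sequence $(u_n)$. The main step is the following.

\begin{prop}
Suppose that $X$ has no infinite equilateral set. For every nonzero $\ell_p$-type, $1\le p<\infty$, there is $N\in\NN$ such that $\liminf_n N(y_n)>0$ for all sequences $(y_n)$ generating that type.
\end{prop}

\noindent\textbf{Notation.} We treat types as vectors. To each symmetric type assign infinitely many \emph{symbols}. For distinct symbols $e_1,\dots,e_k$ of types $\sigma_1,\dots,\sigma_k$, put
\[\Big\|x+\sum_j s_je_j\Big\|=(s_1\sigma_1*\dots*s_k\sigma_k)(x).\]
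This is a seminorm on the space of such formal sums, since it is an iterated limit of norms. A combination $\theta$ of symbols has the symmetric type $x\mapsto\|x+\theta\|$. A symbol is \emph{new} if it does not occur in the vectors under discussion. The properties of convolution give three rules.
\begin{enumerate}
\item[(R1)] The seminorm is even in each $s_j$, and hence nondecreasing in $|s_j|$.
\item[(R2)] A combination of symbols which occur nowhere else in a sum may be replaced by a combination of new symbols having the same type.
\item[(R3)] If $(u_n)$ generates the type of $e$ and we \emph{substitute} $u_n$ for $e$, the seminorm of the resulting sum tends to that of the original one. The convergence is uniform on compact subsets of finite dimensional subspaces.
\end{enumerate}

Let $E$ be the space of sums $\xi=v+\theta$, where $v\in X$ and $\theta$ is a combination of symbols. For each symbol $e$, adjoin a duplicate $e^*$ of the same type, not belonging to $E$. Put $\xi^*=v+\theta^*$ and
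\[d(\xi,\omega)=\|\xi-\omega^*\|,\qquad \lambda(\xi)=d(\xi,\xi)=\|\theta-\theta^*\|.\]
The function $d$ is symmetric and jointly convex, and $d(\xi,z)=\|\xi-z\|$ for $z\in X$. One may think of $\xi$ as the tail of a sequence and of $\lambda(\xi)$ as the distance between two of its far terms.

For a convex function $\varphi$ we write $\varphi'(\xi;h)=\inf_{t>0}(\varphi(\xi+th)-\varphi(\xi))/t$. This is sublinear in $h$.

\begin{defn}
Let $\varphi_1,\dots,\varphi_n$ be convex functions and let $c>0$. Given vectors $k_1,\dots,k_n$, put $k(a)=\sum_j a_jk_j$ for $a\in[-1,1]^n$. We call the $k_j$ \underline{controls} of margin $c$ at $\xi$ if
\[\varphi_i(\xi+k(a))<\varphi_i(\xi)-c\qquad\text{whenever }a_i=-1 .\]
\end{defn}

Controls satisfy $\varphi_i'(\xi;k(a))<-c$ when $a_i=-1$. Conversely, if these derivatives are all negative, then small positive multiples of the $k_j$ are controls of some margin, because it suffices to test the vertices of the cube.

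\begin{lemm}
Let $\varphi_1,\dots,\varphi_n$ be convex functions on a finite dimensional space, equal to $1$ at $\xi$, with controls $k_j$ of margin $c$ there. Let $\varphi_i^m$ be convex functions converging pointwise to $\varphi_i$. For large $m$ there are $\xi_m\in\xi+\operatorname{span}\{k_j\}$ with $\xi_m\to\xi$ and $\varphi_i^m(\xi_m)=1$ for all $i$. For large $m$ the $k_j$ are controls of margin $c$ for $(\varphi_i^m)$ at $\xi_m$, and any given inequality $\varphi_i'(\xi;h)<\eta$ holds for $\varphi_i^m$ at $\xi_m$.
\end{lemm}

\begin{proof}
By convexity,
\begin{equation}\label{faces}
a_i\big(\varphi_i(\xi+rk(a))-1\big)\ge cr\qquad(0<r\le1,\ a_i=\pm1).
\end{equation}
The convergence is locally uniform. So for fixed $r$ and large $m$, the function $a\mapsto\varphi_i^m(\xi+rk(a))-1$ has opposite signs on the faces $a_i=\pm1$. These functions have a common zero by the Poincar\'e--Miranda form of Brouwer's theorem. Now let $r$ tend to $0$ slowly. The remaining assertions follow from finitely many strict inequalities between values of the functions, and these persist.
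\end{proof}

We call the passage from $\xi$ to $\xi_m$ a \emph{correction}. It will be applied on the span of the finitely many vectors in question, after a small perturbation or a substitution.

We now begin the proof of Proposition 1. Assume that $X$ has no infinite equilateral set, and fix a symbol $\gamma$ of the given nonzero $\ell_p$-type.

\begin{defn}
A \underline{configuration} is a pair $(A,\xi)$, where $A=\{z_1,\dots,z_n\}\subseteq X$ is $1$-equilateral, $\xi=v+\theta\in E$, and, with $\varphi_i=\|\cdot-z_i\|$:
\begin{enumerate}
\item[(i)] $\varphi_i(\xi)=1$ for all $i$, and $\lambda(\xi)=1$;
\item[(ii)] the functions $\varphi_i$ have controls at $\xi$ which belong to $X$;
\item[(iii)] $\theta=t\gamma+\rho$, where $t>0$, $\gamma$ does not occur in $\rho$, and $\lambda(\rho)<1$.
\end{enumerate}
\end{defn}

The pair $(\emptyset,\gamma/\lambda(\gamma))$ is a configuration. The next lemma extends a configuration whenever some direction decreases the distance to the tail and hardly changes the distances to $A$.

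\begin{lemm}
Let $(A,\xi)$ be a configuration with controls $k_j\in X$ of margin $c$. Put $C=c^{-1}\sum_j\|k_j\|$ and $\psi=d(\cdot,\xi)$. Let $h\in E$ be such that each symbol of $h$ occurs in $\xi$ and is an $\ell_q$-type for some $1\le q<\infty$. Suppose that, for some $\eta>0$,
\[\varphi_i'(\xi;\pm h)<\eta\quad(i\le n),\qquad \psi'(\xi;h)<-C\eta .\]
Then there is a configuration $(A\cup\{z\},\tilde\xi)$ with $z\notin A$.
\end{lemm}

\begin{proof}
Consider the vectors $(\eta/c)k(a)-a_{n+1}h$, where $|a_{n+1}|\le1$. The derivative of $\varphi_i$ in such a direction is negative if $a_i=-1$, and that of $\psi$ is negative if $a_{n+1}=-1$. So $(\varphi_1,\dots,\varphi_n,\psi)$ has controls $l_1,\dots,l_{n+1}$ at $\xi$ which lie in $X+\mathbb Rh$. Let $F$ be the span of $\xi$, $A$ and the $l_j$.

(I) \emph{Moving the tail.} Let $0<r\le1/2$. Apply (\ref{faces}) and the Poincar\'e--Miranda theorem to the first $n$ coordinates, keeping $a_{n+1}=1$. This gives $y=rl(a)$ such that $\zeta_r=\xi+y$ satisfies $\varphi_i(\zeta_r)=1$ for $i\le n$. Since $d$ is symmetric and jointly convex,
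\[\lambda(\xi-y)\le\psi(\xi-2y)<1 .\]
Hence $\lambda(\zeta_r)>1$ by convexity. Let $J$ be the set of symbols of $h$, and let $\theta_0$ be $\theta$ with these symbols deleted. By (R1), $\lambda(\theta_0)\le\lambda(\xi-y)<1$.

(II) \emph{Choosing the new point.} Substituting far terms for the symbols of $F$, one after another, gives linear maps $S_r:F\to X$ such that $\|S_r\omega-\omega'\|\to d(\omega,\omega')$ locally uniformly on $F\times F$ as $r\to0$. The functions $\omega\mapsto\|S_r\omega-z_i\|$ and $\omega\mapsto\|S_r\omega-\zeta_r\|$ converge to $\varphi_i$ and $\psi$. By Lemma 2 they all equal $1$ at points $\omega_r\to\xi$. Put $z=S_r\omega_r$ and $\varphi_{n+1}=\|\cdot-z\|$. Then $A\cup\{z\}$ is $1$-equilateral and $\varphi_{n+1}(\zeta_r)=1$. As $r\to0$, the function $\varphi_{n+1}$ converges to $\psi$ on $F$. So for small $r$ the $l_j$ are controls for $\varphi_1,\dots,\varphi_{n+1}$ at $\zeta_r$.

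(III) \emph{Restoring (i) and (ii).} Write $\zeta_r=v_r+\theta_0+\sum_{e\in J}s_ee$. For small $r$ all $s_e$ are nonzero. By (I) there is $\kappa\in(0,1)$ such that
\[\tilde\theta=\theta_0+\kappa\sum_{e\in J}s_ee\quad\text{satisfies}\quad\lambda(\tilde\theta)=1 .\]
Since $1\le(1-\kappa)\lambda(\theta_0)+\kappa\lambda(\zeta_r)$, we have $\kappa\to1$ as $r\to0$. Fix $r$ so small that $\tilde\theta$ also satisfies (iii).

For $e\in J$ of exponent $q$, take a new symbol $e'$ of the same type and put $b_e=(1-\kappa^q)^{1/q}s_e$. Let $\zeta'=v_r+\tilde\theta+\sum_e b_ee'$. For $x\in X$ and small $t_e$, rule (R2) gives
\[\varphi_i\Big(\zeta'+x+\sum_e t_ee'\Big)=\varphi_i\Big(v_r+x+\theta_0+\sum_e g_e(t_e)e\Big),\]
where $g_e(t)=\operatorname{sign}(s_e)(|\kappa s_e|^q+|b_e+t|^q)^{1/q}$. Here $g_e(0)=s_e$ and $g_e'(0)\neq0$. Thus the $n+1$ functions equal $1$ at $\zeta'$ and have controls there in $X+\operatorname{span}\{e':e\in J\}$. Substitute far terms for the symbols $e'$ and correct. The controls now belong to $X$, and the symbol part of the resulting point $\tilde\xi$ is $\tilde\theta$.
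\end{proof}

Since $X$ has no infinite equilateral set, there is a configuration whose set $A$ cannot be enlarged in this way: no configuration has the set $A\cup\{z\}$ with $z\notin A$. Fix this $A$. For \emph{every} configuration $(A,\xi)$, every $\eta>0$ and every $h$ whose symbols are as in Lemma 3, we then have
\begin{equation}\label{stop}
\varphi_i'(\xi;\pm h)<\eta\ \text{ for all } i\quad\Longrightarrow\quad\psi'(\xi;h)\ge-C\eta .
\end{equation}

For a combination $\theta$ of symbols, define the \emph{tangent seminorm}
\[|x|_\theta=\inf_{t>0}\frac{\|tx+\theta-\theta^*\|-\lambda(\theta)}{t},\qquad x\in X.\]
It is a seminorm dominated by $\|\cdot\|$. It depends only on the type of $\theta$, it does not change when $\theta$ is multiplied by a positive number, and it is upper semicontinuous in $\theta$.

\begin{lemm}
There is a configuration $(A,v+\theta)$ such that
\begin{equation}\label{generic}
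\liminf_{t\to0}|x|_{\theta+t\tau}\ge|x|_\theta
\end{equation}
for all $x\in X$ and all combinations $\tau$ of new symbols.
\end{lemm}

\begin{proof}
Start with a configuration $(A,v_1+\theta_1)$ and a number $r_1>0$. Let $(x_j)$ be dense in $X$, with each term repeated infinitely often. Given $\theta_j$ and $r_j$, choose a new symbol $e_j$ with $\|e_j\|<r_j$ for which $|x_j|_{\theta_j+e_j}$ is within $2^{-j}$ of its infimum over all such choices. Put $\theta_{j+1}=\theta_j+e_j$. Then choose $0<r_{j+1}<(r_j-\|e_j\|)/2$ so that
\[|x_j|_{\theta_{j+1}+\tau}\le|x_j|_{\theta_{j+1}}+2^{-j}\qquad\text{whenever }\|\tau\|\le r_{j+1}.\]

We have $\sum_{i\ge j}\|e_i\|<r_j$. So the types of $e_j+\dots+e_m$ converge uniformly, as $m\to\infty$, to a symmetric type. Let $\rho_j$ be a new symbol of that type. Then $\|\rho_j\|<r_j$, and $\theta'=\theta_1+\rho_1$ has the same type as each $\theta_j+\rho_j$. If $\tau$ is a combination of new symbols with $\|\tau\|<r_j-\|\rho_j\|$, the two choices above give
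\[|x_j|_{\theta'+\tau}\ge|x_j|_{\theta_{j+1}}-2^{-j}\ge|x_j|_{\theta'}-2^{1-j}.\]
Thus $\theta'$ satisfies (\ref{generic}), and so does $\theta=\theta'/\lambda(\theta')$. If $r_1$ is small enough, a correction of $v_1+\theta$ gives a configuration.
\end{proof}

Fix this configuration, its controls $k_j$, their margin $c$ and the constant $C$. Write $|\cdot|$ for $|\cdot|_\theta$, and extend it to formal sums by the sublinear function
\[P(\omega)=\inf_{t>0}\frac{\|t\omega+\theta-\theta^*\|-1}{t}.\]
Call a combination $\omega$ of symbols not in $\theta$ \emph{paired} if it has the same type as some $\tau-\tau^*$. For $\tau$ made of new symbols,
\[\|t(x+\tau-\tau^*)+\theta-\theta^*\|\ge\lambda(\theta+t\tau)+t|x|_{\theta+t\tau}.\]
So (\ref{generic}) gives
\begin{equation}\label{paired}
P(x+\omega)\ge|x|+P(\omega)\qquad(x\in X,\ \omega\text{ paired}).
\end{equation}

\begin{lemm}
Let $(u_n)$ be a symmetric sequence with $|u_n|\to q$. There is an $\ell_1$-type, generated by a sequence of convex combinations of the $u_n$, such that a new symbol $e$ of this type satisfies
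\begin{equation}\label{slope}
P(\omega+se)\ge P(\omega)+sq\qquad(s\ge0,\ \omega\text{ paired}).
\end{equation}
\end{lemm}

\begin{proof}
Let $f_1,f_2,\dots$ be new symbols of the type generated by $(u_n)$, and put $m_R=(f_1+\dots+f_R)/R$. If these symbols do not occur in $\zeta$, then $\|\zeta+s\sum_i a_if_i\|$ is a convex symmetric function of $(a_i)$. Hence $\|\zeta+sm_R\|$ decreases to the infimum of this function over all finitely supported probability vectors.

In particular the types of $m_R$ converge pointwise to a symmetric type. By separability it is generated by convex combinations of the $u_n$. Let $e$ have this type. By separate continuity, $\|\zeta+se\|$ equals the above infimum. It follows that $\|\zeta+se+s'e'\|\ge\|\zeta+(s+s')e\|$ for $s,s'\ge0$ and a second symbol $e'$ of the same type. Convexity gives the reverse inequality, so $e$ is an $\ell_1$-type.

Let $R$ be even and put $\omega_s=\omega+sm_R$. This is paired. For $t,\delta>0$, (\ref{paired}) gives
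\[\|t(\omega_s+\delta u_n)+\theta-\theta^*\|\ge1+t\big(P(\omega_s)+\delta|u_n|\big).\]
Letting $n\to\infty$, we get $P(\omega_s+\delta f_{R+1})\ge P(\omega_s)+\delta q$. If $\delta\le s/R$, the vector $(s/R,\dots,s/R,\delta)$ is a convex combination of permutations of $((s+\delta)/R,\dots,(s+\delta)/R,0)$. Therefore $P(\omega_{s+\delta})\ge P(\omega_s)+\delta q$. Iterating and using continuity at $s=0$, we obtain $P(\omega_s)\ge P(\omega)+sq$. This means that
\[\|t(\omega+sm_R)+\theta-\theta^*\|\ge1+t(P(\omega)+sq)\qquad(t>0).\]
Now let $R\to\infty$.
\end{proof}

Inequality (\ref{slope}) concerns symbols. We use (\ref{stop}) to transfer it to vectors of $X$.

\begin{defn}
A \underline{list} is a finite sequence $(w_j,e_j,q_j,\eta_j)_{j\le m}$, where $w_j\in X$, $\eta_j>0$, and the $e_j$ are distinct symbols not in $\theta$ whose types are $\ell_1$-types satisfying (\ref{slope}) with $q=q_j$. We require that there be a point
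\[\xi'=v'+\theta+\sum_j s_je_j,\qquad v'\in X,\quad s_j>0,\]
at which all $\varphi_i$ equal $1$, the fixed vectors $k_1,\dots,k_n$ are controls of margin $c$, and
\begin{equation}\label{flat}
\varphi_i'\big(\xi';\pm(w_j-e_j)\big)<\eta_j\qquad\text{for all }i,j.
\end{equation}
\end{defn}

The empty sequence is a list.

\begin{lemm}
\begin{enumerate}
\item[(a)] Let $(u_n)$ be symmetric with $|u_n|\to q$, and let $\eta>0$. Every list can be extended by a term $(w,e,q,\eta)$ in which $w$ is a convex combination of the $u_n$.
\item[(b)] For every list and all $b_j\ge0$,
\[\Big|\sum_j b_jw_j\Big|\ge\sum_j b_j(q_j-C\eta_j).\]
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Let $e,e'$ be new symbols of the type given by Lemma 5. Add $se+se'$ to $\xi'$, with $s>0$ small, and correct. Since this is an $\ell_1$-type, the $\varphi_i$ are locally constant in the direction $e'-e$ at the resulting point. Substitute for $e'$ a far term $w$ of the sequence of convex combinations generating its type, and correct again. By Lemma 2, both steps preserve the margin and the old inequalities (\ref{flat}), and the second step gives the new ones.

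(b) We may assume that $0\le b_j\le1$ and that some $b_j$ is positive. Put
\[w=\sum_j b_jw_j,\qquad h=w-\sum_j b_je_j,\qquad\eta=\sum_j b_j\eta_j.\]
For $\delta>0$, let $\theta_\delta=\theta+\delta\sum_j e_j$ and $t=1/\lambda(\theta_\delta)$. Then $t\to1$ as $\delta\to0$. For small $\delta$ we have $t\delta<s_j$ for all $j$, and $t\theta_\delta$ satisfies (iii).

Fix a small $\delta$. Replace $\theta$ by $t\theta$ in $\xi'$ and correct. Next replace each $s_je_j$ by $t\delta e_j+(s_j-t\delta)e_j'$, where $e_j'$ is new and has the type of $e_j$. This leaves the values of the $\varphi_i$ unchanged, even after adding any vector of $X$ and small multiples of the $e_j$. Finally, substitute far terms for the $e_j'$ and correct. We obtain a configuration $(A,\tilde\xi)$ with symbol part $t\theta_\delta$, with the same controls and margin, at which (\ref{flat}) holds. Thus $\varphi_i'(\tilde\xi;\pm h)<\eta$, and (\ref{stop}) gives
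\begin{align*}
-C\eta&\le\frac{d(\tilde\xi+t\delta h,\tilde\xi)-d(\tilde\xi,\tilde\xi)}{t\delta}\\
&=\frac{\|\delta w+\delta\sum_j(2-b_j)e_j+\theta-\theta^*\|-\|2\delta\sum_j e_j+\theta-\theta^*\|}{\delta}.
\end{align*}
Letting $\delta\to0$ and using the sublinearity of $P$, we get
\[-C\eta\le|w|+P\Big(\sum_j(2-b_j)e_j\Big)-P\Big(\sum_j2e_j\Big).\]
A nonnegative combination of $\ell_1$-type symbols is paired, since it has the same type as the sum of two copies of its half. So (\ref{slope}) and (R2), applied for each $j$ in turn, bound the right side by $|w|-\sum_j b_jq_j$.
\end{proof}

\begin{lemm}
There is $N\in\NN$ such that $N(u_n)-|u_n|\to0$ for every symmetric sequence $(u_n)$.
\end{lemm}

\begin{proof}
Let $K=\{f\in X^*:f\le|\cdot|\}$, with the weak$^*$ topology. For a list $L$, put
\[K(L)=\{f\in K:f(w_j)\ge q_j-C\eta_j\text{ for all }j\}.\]
This set shrinks as $L$ is extended. It is nonempty: otherwise, separating the compact convex set $\{(f(w_j))_j:f\in K\}$ from a translate of the positive orthant would contradict Lemma 6(b).

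Call $V\subseteq K$ \emph{large} if there is a list $L$ such that $V$ meets $K(L')$ for every extension $L'$ of $L$. Let $G$ be the set of points of $K$ all of whose neighbourhoods are large.

We claim that every large compact set $V$ meets $G$. If not, cover $V$ by finitely many open sets that are not large. Starting from a list witnessing that $V$ is large, extend it successively so as to avoid each of these sets. The final list $L'$ has $K(L')\cap V=\emptyset$, a contradiction. In particular $G\ne\emptyset$.

Put $N(x)=\sup\{\pm f(x):f\in G\}$, so that $N\le|\cdot|$. Let $(u_n)$ be symmetric with $|u_n|\to q$, and let $x\in X$, $f\in G$ and $\eta>0$. The set
\[V=\{g\in K:g(x)\ge f(x)-\eta\}\]
is large. Extend a witnessing list by a term $(w,e,q,\eta)$ as in Lemma 6(a). The extended list shows that the compact set $\{g\in V:g(w)\ge q-C\eta\}$ is large, so this set meets $G$. Therefore
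\[\sup_nN(x+u_n)\ge N(x+w)\ge f(x)+q-(C+1)\eta .\]
Applying this also to $-x$ and $(-u_n)$, we get $\sup_nN(x+u_n)\ge N(x)+q$.

The same holds for every subsequence of $(u_n)$, while $N(x+u_n)\le N(x)+|u_n|$. Hence $N(x+u_n)\to N(x)+q$, and in particular $N(u_n)\to q$. For an arbitrary symmetric sequence, pass to subsequences along which $|u_n|$ converges.
\end{proof}

\begin{proof}[Proof of Proposition 1]
Let $(y_n)$ generate the type of $\gamma$. By Lemma 7 it suffices to show that $\liminf_n|y_n|>0$.

Write $\theta=t\gamma+\rho$ as in (iii). The convex function $H(s)=\|s\gamma+\rho-\rho^*\|$ satisfies $H(0)=\lambda(\rho)<1=H(2^{1/p}t)$, so $H(t)<1$. Put $\alpha=(1-H(t))/t>0$. In any configuration $(A,\xi)$ with symbol part $\theta$ we have $\psi(\xi-t\gamma)=H(t)$, and thus $\psi'(\xi;-\gamma)\le-\alpha$.

Let $\gamma'$ be a new symbol of the type of $\gamma$. Add $a\gamma'$ to $v+\theta$, with $a>0$ small and fixed, and correct. Put $\beta=(a/t)^{p-1}$. The $\varphi_i$ depend on the coefficients of $\gamma'$ and $\gamma$ only through their $\ell_p$-norm. So their derivatives in the directions $\pm(\gamma'-\beta\gamma)$ vanish at this point.

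Substitute $y_n$ for $\gamma'$ and correct. For large $n$ we obtain configurations $(A,\xi_n)$ with symbol part $\theta$ and the same controls and margin. Given $\eta>0$, they satisfy $\varphi_i'(\xi_n;\pm(y_n-\beta\gamma))<\eta$ for large $n$. By (\ref{stop}),
\[-C\eta\le\psi'(\xi_n;y_n-\beta\gamma)\le|y_n|-\alpha\beta .\]
Hence $\liminf_n|y_n|\ge\alpha\beta>0$.
\end{proof}

\begin{theo}
For a separable Banach space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ has an equivalent stable norm with no infinite equilateral set.
\item $X$ has an equivalent additive norm.
\end{enumerate}
\end{theo}

\begin{proof}
$(2)\Rightarrow(1)$ is Theorem 1.

$(1)\Rightarrow(2)$ We may assume that $X$ is infinite dimensional and carries the norm given by (1).

First, every $N\in\NN$ is additive. Indeed, let $(y_n)$, $\U$ and $x$ be given. By stability, $z\mapsto\lim_{n,\U}\lim_{m,\U}\|z+y_n-y_m\|$ is an even function. By separability it is the type generated by a sequence $u_k=y_{n_k}-y_{m_k}$. We can choose this sequence so that $N(x+u_k)$ and $N(u_k)$ also converge to the two iterated limits in Definition 1.

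Next we show that some $N\in\NN$ is bounded below on the unit sphere of a closed subspace of finite codimension. Suppose not. For $N\in\NN$, let $\mathcal B_N$ be the set of symmetric types generated by some sequence $(u_n)$ with $N(u_n)\to0$. By diagonal arguments, $\mathcal B_N$ is closed, and it is closed under dilations and convolution.

It also contains a nonzero type. To see this, choose unit vectors $y_n$ with $N(y_n)\to0$, each in the kernels of norming functionals of the earlier ones. Then $\|y_n-y_m\|\ge1$ for $n\ne m$, and we take differences as in the preceding argument.

The set $\NN$ is closed under sums, and $\mathcal B_{N+N'}\subseteq\mathcal B_N\cap\mathcal B_{N'}$. Since the types with $\sigma(0)=1$ form a compact set, $\mathcal B=\bigcap_{N\in\NN}\mathcal B_N$ contains a nonzero type. By the Fact it contains a nonzero $\ell_p$-type, which contradicts Proposition 1.

So there are $N\in\NN$ and $f_1,\dots,f_k\in X^*$ such that $N$ is an equivalent norm on $\bigcap_i\ker f_i$. Then $x\mapsto N(x)+\sum_i|f_i(x)|$ is an equivalent additive norm on $X$.
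\end{proof}

The theorem gives equilateral sets in the original norm of every separable stable space that has no additive renorming. No smoothness is needed, and the space may be very close to $\ell_1$.

\begin{cor}
Let $X=\big(\sum_n\ell_2^n(\ell_1)\big)_{\ell_1}$, a stable space with the Schur property and an unconditional basis. Every equivalent stable norm on $X$ has an infinite equilateral set, although each summand of $X$ is isomorphic to $\ell_1$.
\end{cor}

\begin{proof}
Take a difference of two distinct unit basis vectors in each of the $n$ copies of $\ell_1$ in the $n$th summand. Their sum has norm $2\sqrt n$. If $N\ge\varepsilon\|\cdot\|$ is additive, the iterated limit of $N$ on these sums is at least $2\varepsilon n$. So no additive norm is equivalent to the norm of $X$, and Theorem 2 applies.
\end{proof}

\noindent\textbf{Remark 1} An additive norm forces the Schur property. Indeed, from any bounded separated sequence one can choose successive differences equivalent to the unit basis of $\ell_1$, so the sequence is not weakly null. Passing to a separable subspace, we see that every stable Banach space without the Schur property has an infinite equilateral set.

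\medskip
\noindent\underline{Questions.}
\begin{enumerate}
\item Can the word ``stable'' be deleted from Theorem 2(1)? The proof permutes symbols freely, notably in Lemma 5, and does not cover general norms.
\item Does every nonseparable stable space without infinite equilateral sets have an equivalent additive norm? Separability is essential to our proof of Lemma 4.
\end{enumerate}

\end{document}
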